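\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\dbarst}{\bar\partial^*_t}
\newcommand{\ep}{\epsilon}
\newcommand{\Ups}{\Upsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Rre}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Closed range of $\dbar$ in Sobolev spaces of every order]{Closed range of $\dbar$ in $L^2$-Sobolev spaces of every order on unbounded domains in $\C^n$}
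\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $1\le q\le n-1$ and a domain $\Om\subset\C^n$, possibly unbounded and not pseudoconvex. We show that if $\Om$ is uniformly $C^{1,1}$ and satisfies weak $Z(q)$, then $\dbar$ has closed range on $(0,q)$-forms in weighted $L^2$-Sobolev spaces of every order. The passage from $L^2$ to Sobolev spaces uses only a Lipschitz boundary, so it also extends Kohn's theorem on solvability in $W^s(\Om)$ and $C^\infty(\overline\Om)$ to Lipschitz pseudoconvex domains. Our regularity assumption on the matrix in the weak $Z(q)$ condition is sharp: $C^{1,1}$ suffices, while $C^{1,\beta}$ for all $\beta<1$ does not. In particular, $n-q$ nonnegative Levi eigenvalues do not imply closed range, even on smooth bounded domains.
\end{abstract}

\maketitle

\section{Introduction}

This paper builds on the work of Harrington and Raich \cite{HaRa18}. For a fixed $q$, they prove that $\dbar$ has closed range on $(0,q-1)$-forms and $(0,q)$-forms in a Sobolev space $H^s$ with weight $e^{-t|z|^2}$, provided that $|t|$ is large. They assume that the boundary is connected, has positive reach, is uniformly $C^m$ with $m\ge3$, and satisfies the curvature condition weak $Z(q)$. They also assume that it is asymptotically non-radial, meaning that the normal stays away from the radial direction near infinity. Their result covers $0\le s\le m-2$. We prove closed range in the same spaces for every $s\ge0$, for $C^{1,1}$ boundaries, and with no condition on the direction of the normal.

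Even for bounded pseudoconvex domains, the known range of $s$ has been tied to the smoothness of the boundary. H\"ormander \cite{Hor65} needs no smoothness for $s=0$, and Kohn \cite{Koh73} obtains every $s$ on $C^\infty$ domains. On Lipschitz domains, Berndtsson and Charpentier \cite{BeCh00} reach small $s>0$. Harrington \cite{Har09} obtains a range that grows with the smoothness and includes $s=1$ for $C^{1,1}$ boundaries; see also Chakrabarti and Harrington \cite{ChHa}. Fu, Laurent-Thi\'ebaut and Shaw relate the case $s=1$ to the $L^2$ theory on a domain with a hole, and list Lipschitz holes as an open problem \cite[Remark 5.10]{FLS}. All orders are available on rough domains under stronger convexity assumptions \cite{ShYa,Yao}. Corollary \ref{cor:kohn} gives all orders on every bounded Lipschitz pseudoconvex domain.

To see why smoothness is unnecessary, suppose that $\Om$ is mapped into itself by the translations in an open cone. Averaging over such translations commutes with $\dbar$ on $\Om$, and Rychkov \cite{Ryc99} showed how to build a Littlewood--Paley decomposition $f=\sum_i\psi_i\star\phi_i\star f$ from these averages. If $K$ solves the $\dbar$-equation in $L^2$, then
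\[
u=\sum_i\psi_i\star K(\phi_i\star f)
\]
solves it in Sobolev spaces, because $K$ acts on one frequency block at a time. A Lipschitz domain has such cones only locally, and patching produces errors. Each error contains a factor $K$, whose weighted norm is $O(|t|^{-1/2})$, so a large $|t|$ absorbs them as in Kohn's method. Rychkov's kernels were first used for $\dbar$ by Shi and Yao \cite{ShYa}, together with integral formulas. The idea of applying H\"ormander's estimate at a sequence of scales appears in Dufresnoy's work on compact sets with good Stein neighborhood bases \cite{Duf79}.

The remaining question is which domains have the $L^2$ estimate. Weak $Z(q)$, introduced in \cite{HaRa15}, asks for a matrix function $\Ups$ of class $C^2$ on the boundary. On the outer boundary of a bounded domain it forces the Levi form to have $n-q$ nonnegative eigenvalues, and this count is necessary for the estimates in question \cite{HaRaS}. One would like the count to be sufficient. That is so for $q=1$, and under certain third and fourth order conditions \cite{HaRaB}. We show that it is false for every $2\le q\le n-1$, and that the regularity needed of $\Ups$ on the H\"older scale is exactly $C^{1,1}$.

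Section \ref{sec:zq} contains the definitions and the main results. Section \ref{sec:basic} proves the basic estimate, Section \ref{sec:sob} transfers it to Sobolev spaces, and Section \ref{sec:ex} constructs the counterexample.

\section{Weakly $Z(q)$ domains}\label{sec:zq}

\subsection{Notation}
We write $\p_j=\p/\p z_j$ and $\p_{\bar j}=\p/\p\bar z_j$, and $\rho_j,\rho_{j\bar k}$ for such derivatives of a function $\rho$. The symbol $\p^\gamma$ denotes a derivative in the real coordinates $x_1,\dots,x_{2n}$. The inner product and norm of $L^2(\Om,e^{-t|z|^2})$ are $(\cdot,\cdot)_t$ and $\|\cdot\|_t$. The forms $d\bar z_J$ with increasing $J$ are orthonormal, and coefficients $u_J$ are antisymmetric in $J$.

The operator $\dbar$ has its maximal domain, and $\dbarst$ is its adjoint. With $D_j=\p_j-t\bar z_j$, the formal adjoint is $\vartheta_tu=-\sum_{I,j}D_ju_{jI}\,d\bar z_I$. We put
\[
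Q_t(u)=\|\dbar u\|_t^2+\|\dbarst u\|_t^2 .
\]

Our Sobolev spaces are the spaces $H^s(\Om,e^{-t|z|^2},X)$ of \cite{HaRa18}, which we abbreviate to $H^s$. Let $X_j=\p/\p x_j-2tx_j$. For an integer $j\geq 0$, the norm of $H^j$ is given by $\sum_{|\gamma|\le j}\|X^\gamma f\|_t^2$. For $j<s<j+1$, $H^s$ is the real interpolation space $(H^j,H^{j+1})_{s-j,2}$. On $H^s$, the domain of $\dbar$ is $\{u\in H^s:\dbar u\in H^s\}$. On a bounded Lipschitz domain, $H^s$ is the usual Sobolev space $W^s(\Om)$.

\begin{defn}\label{def:lip}
A domain $\Om$ is \emph{uniformly Lipschitz} if there is $r_0\in(0,1)$ with the following property. For each $p\in\C^n$ there is an open circular cone $\Gamma_p$, with vertex $0$ and half-angle $r_0$, such that $z+w\in\Om$ whenever $z\in\Om\cap B(p,r_0)$, $w\in\Gamma_p$ and $|w|<r_0$.

It is \emph{uniformly $C^{1,1}$} if there is $r>0$ such that every boundary point is the point of tangency of two balls of radius $r$, one inside $\Om$ and one outside.
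\end{defn}

Bounded Lipschitz domains and uniformly $C^{1,1}$ domains are uniformly Lipschitz. A $C^2$ domain whose boundary has positive reach is uniformly $C^{1,1}$.

Let $\Om$ be uniformly $C^{1,1}$, and let $\rho$ be its signed distance function, negative in $\Om$. On $U=\{|\rho|<r/2\}$, both $\nabla\rho$ and the nearest point projection $\pi$ onto $b\Om$ are Lipschitz \cite{Fed59}. The Hessian $\nabla^2\rho$ exists at almost every $p\in b\Om$, and at $p+s\nabla\rho(p)$ it equals $\nabla^2\rho(p)(I+s\nabla^2\rho(p))^{-1}$. Hence
\begin{equation}\label{eq:dist}
\nabla\rho(z)=\nabla\rho(\pi z),\qquad \nabla^2\rho(z)=\nabla^2\rho(\pi z)+O(|\rho(z)|)\quad\text{for a.e. }z\in U.
\end{equation}
We let $\mu_1\le\dots\le\mu_{n-1}$ be the eigenvalues of $(\rho_{j\bar k})$ on the complex tangent space of $b\Om$.

\subsection{Weak $Z(q)$ and the main results}
Apart from its regularity requirement, the next definition is taken from \cite{HaRa15,HaRa18}.

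\begin{defn}\label{def:zq}
Let $\Om$ be uniformly $C^{1,1}$ and $1\le q\le n-1$. A \emph{weak $Z(q)$ matrix} is a hermitian matrix $\Ups=(\Ups^{jk})$ of functions on $b\Om$ with $\sum_j\Ups^{jk}\rho_j=0$ such that
\begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}
\item $0\le\Ups\le I$;
\item $\mu_1+\dots+\mu_q\ge\sum_{j,k}\Ups^{jk}\rho_{j\bar k}$ almost everywhere;
\item for some $c\in(0,1]$, either $q-\Tr\Ups\ge c$ on $b\Om$ (the \emph{positive case}) or $q-\Tr\Ups\le-c$ on $b\Om$ (the \emph{negative case}).
\end{enumerate}
We call $\Ups$ \emph{admissible} if $\Ups$ and $(\Ups-\Ups^2)^{1/2}$ are Lipschitz on $b\Om$.
\end{defn}

A Lipschitz field of orthogonal projections is admissible. So is any $\Ups$ that is bounded in $C^{1,1}$. Indeed, a nonnegative matrix function on $\R^N$ with bounded second derivatives has a Lipschitz square root \cite[Theorem 5.2.3]{StVa79}, and we apply this to $\chi^2(\Ups-\Ups^2)$ for a cutoff $\chi$ in a boundary chart. In \cite{HaRa18}, $\Ups$ is bounded in $C^2$ and connectedness of $b\Om$ fixes the sign in (iii). Every domain treated there therefore has an admissible matrix.

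We recall the percolation property \cite[Proposition 2.5]{HaRa18}.

\begin{prop}\label{prop:perc}
In the positive case, $\mu_q\ge0$ almost everywhere, and $\Ups$ is a weak $Z(q')$ matrix for $q\le q'\le n-1$.
\end{prop}

\begin{proof}
Let $\upsilon_j\in[0,1]$ be the diagonal entries of $\Ups$ in an eigenbasis of the Levi form. By (ii),
\[
0\le\sum_{j\le q}(1-\upsilon_j)\mu_j-\sum_{j>q}\upsilon_j\mu_j\le(q-\Tr\Ups)\mu_q .
\]
Thus $\mu_j\ge0$ for $j\ge q$, and (ii) persists when $q$ increases.
\end{proof}

\begin{thm}\label{thm:main}
Let $\Om\subset\C^n$ be a domain and $1\le q\le n-1$. Suppose that either
\begin{enumerate}\renewcommand{\labelenumi}{(\alph{enumi})}
\item $\Om$ is uniformly $C^{1,1}$ and has an admissible weak $Z(q)$ matrix, or
\item $\Om$ is uniformly Lipschitz and pseudoconvex (we count this as the positive case).
\end{enumerate}
For every integer $k\ge1$ there is $t_k\ge1$ such that the following hold for $t\ge t_k$ in the positive case and for $t\le-t_k$ in the negative case.
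\begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}
\item There are linear operators $S_q$ and $S_{q+1}$, with $S_p:H^s_{0,p}\to H^s_{0,p-1}$ bounded for all $0\le s\le k$, such that every $(0,q)$-form $f\in\Dom(\dbar)$ satisfies
\[
f=\dbar S_qf+S_{q+1}\dbar f .
\]
\item For $0\le s\le k$ and $\tilde q=q-1$ or $q$, the operator $\dbar:H^s_{0,\tilde q}\to H^s_{0,\tilde q+1}$ has closed range. Every $\dbar$-closed $f\in H^s_{0,q}$ equals $\dbar u$ for some $u\in H^s_{0,q-1}$.
\end{enumerate}
In the positive case, \textup{(i)} and \textup{(ii)} hold with $q$ replaced by any $q'$ with $q\le q'\le n$, and moreover:
\begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}\setcounter{enumi}{2}
\item Every $\dbar$-closed $f\in C^\infty_{0,q'}(\overline\Om)$, of arbitrary growth, equals $\dbar u$ for some $u\in C^\infty_{0,q'-1}(\overline\Om)$.
\end{enumerate}
\end{thm}

On a bounded domain the weight does not change the spaces, so we have the following.

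\begin{cor}\label{cor:kohn}
Let $\Om\subset\C^n$ be a bounded pseudoconvex domain with Lipschitz boundary, and let $1\le q\le n$. For every $s\ge0$, each $\dbar$-closed $f\in W^s_{0,q}(\Om)$ equals $\dbar u$ for some $u$ with $\|u\|_{W^s}\le C_s\|f\|_{W^s}$. If $f\in C^\infty_{0,q}(\overline\Om)$, there is a solution in $C^\infty_{0,q-1}(\overline\Om)$.
\end{cor}

Our second theorem shows that admissibility cannot be dropped.

\begin{thm}\label{thm:ex}
Let $2\le q\le n-1$. There is a bounded domain $\Om\subset\C^n$ with connected $C^\infty$ boundary such that
\begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}
\item $\Om$ has a weak $Z(q)$ matrix, in the positive case, that belongs to $C^{1,\beta}$ for every $\beta<1$; in particular, the Levi form has at least $n-q$ nonnegative eigenvalues at every boundary point;
\item there is no $s\ge0$ for which $\dbar:W^s_{0,q-1}(\Om)\to W^s_{0,q}(\Om)$ has closed range.
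\end{enumerate}
\end{thm}

\begin{rem}
Theorem 2.6 of \cite{HaRa18} also treats $\dbarst$, the $\dbar$-Neumann operator and the canonical solution operators in $H^s$. These involve a boundary condition, and we do not extend their regularity for $s>0$; our operators $S_p$ are not the canonical ones. We also do not know whether $t_k$ must grow with $k$ on unbounded domains.
\end{rem}

\begin{rem}
Part (iii) of Theorem \ref{thm:main} fails in the negative case. The domain $\{|z_2|^2+|z_3|^2>1\}\subset\C^3$ satisfies (a) with $q=1$, but the Bochner--Martinelli form in $(z_2,z_3)$ is closed and not exact. Thus \cite[Theorem 2.6(vii)]{HaRa18} needs a growth restriction in that case. Similarly, Theorem \ref{thm:ex} shows that \cite[Proposition 3.3]{HaRa18} needs $m\ge3$, as assumed in the main theorem there. Finally, Corollary \ref{cor:kohn} needs some boundary regularity, since smooth solvability fails on the Hartogs triangle \cite{ChCh91}.
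\end{rem}

\begin{example}
Remove from $\C^n$ the closed unit balls centered at $(4m,0,\dots,0)$, $m\in\mathbb Z$. The boundary is disconnected, and the normal is radial at points tending to infinity. The projection onto the complex tangent space is an admissible weak $Z(q)$ matrix for $1\le q\le n-2$, so Theorem \ref{thm:main} applies. The balls may be replaced by translates of any pseudoconvex $C^{1,1}$ domain contained in the unit ball, provided the complement is connected.
\end{example}

\section{The basic estimate}\label{sec:basic}

In this section $\Om$ satisfies hypothesis (a) of Theorem \ref{thm:main}, and constants are independent of $t$. We also allow $q=n$, with $\Ups=0$. We extend $\Ups$ to $U$ as $\Ups\circ\pi$. By \eqref{eq:dist}, $\sum_j\Ups^{jk}\rho_j=0$ on $U$.

\begin{prop}\label{prop:basic}
If $t$ has the sign of $q-\Tr\Ups$, then
\[
Q_t(u)\ge(c|t|-C)\|u\|_t^2
\]
for all $(0,q)$-forms $u\in\Dom(\dbar)\cap\Dom(\dbarst)$.
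\end{prop}

The integration by parts is that of \cite{HaRa15}. The new point is that the second derivatives of $\Ups$ cancel. Chakrabarti and Harrington \cite{ChHa} found this cancellation when $\Ups$ is the projection onto the complex tangent space. We need two lemmas, of which the first adapts H\"ormander's density lemma \cite{Hor65}.

\begin{lem}\label{lem:dense}
For $u\in\Dom(\dbar)\cap\Dom(\dbarst)$ there are Lipschitz forms $u^\nu$ with compact support in $\overline\Om$ such that $\sum_j\rho_ju^\nu_{jI}=0$ near $b\Om$ and $(u^\nu,\dbar u^\nu,\vartheta_tu^\nu)\to(u,\dbar u,\dbarst u)$ in $L^2(\Om,e^{-t|z|^2})$.
\end{lem}

\begin{proof}
Cutoff functions reduce us to $u$ supported in a small ball. Away from $b\Om$ we mollify. Near $b\Om$ we use $C^{1,1}$ coordinates $(y',\rho)$, where $y'$ consists of $2n-1$ Euclidean coordinates, and a Lipschitz orthonormal frame $\omega^1,\dots,\omega^n$ with $\omega^n=2\p\rho$. The dual vector fields send $\rho$ to $0,\dots,0,\frac12$. On the frame coefficients we therefore have
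\[
\dbar\oplus\vartheta_t=A_0\,\p/\p\rho+A',
\]
where $A_0$ is a constant injective matrix, and $A'$ is a first order operator in $y'$ with Lipschitz leading coefficients and bounded zero order coefficients.

Let $J_\nu$ mollify the frame coefficients in $y'$. By Friedrichs' lemma, $\dbar J_\nu u\to\dbar u$ and $\vartheta_tJ_\nu u\to\vartheta_tu$. Since $A_0$ is injective, $J_\nu u\in W^1$. Because $u\in\Dom(\dbarst)$, its extension by zero has $\vartheta_tu\in L^2$ across $b\Om$, and Friedrichs' lemma gives the same for $J_\nu u$. Hence the coefficients of $J_\nu u$ that involve $\bar\omega^n$ have zero trace. Approximate these in $W^1$ by functions in $C_c^\infty(\Om)$, and the others by functions smooth up to the boundary.
\end{proof}

Let $g,v,w$ be Lipschitz on $\overline\Om$, with $g=0$ on $b\Om$ and $v,w$ compactly supported. Then
\begin{equation}\label{eq:ibp}
(gD_jv,D_kw)_t-(g\p_{\bar k}v,\p_{\bar j}w)_t=t\delta_{jk}(gv,w)_t+(g_j\p_{\bar k}v,w)_t-(g_{\bar k}D_jv,w)_t .
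\end{equation}
For smooth $v$ this follows from two integrations by parts and $[D_j,\p_{\bar k}]=t\delta_{jk}$, and it extends by density in $W^1$. From now on $g=\min(1,-\rho/\ep)$ with $\ep$ small. Thus $\nabla g=g'\nabla\rho$, where $g'=-1/\ep$ on $\{-\ep<\rho<0\}$ and $g'=0$ elsewhere.

\begin{lem}\label{lem:scalar}
Let $v$ be Lipschitz with compact support in $U\cap\overline\Om$, and put $m=|v|^2e^{-t|z|^2}$. Then, with $C$ independent of $\ep$,
\[
\sum_k(g\p_{\bar k}v,\p_{\bar k}v)_t\ge\int_\Om\Big(g'\sum_{j,k}\Ups^{jk}\rho_{j\bar k}-tg\Tr\Ups-C\Big)m\,dV .
\]
\end{lem}

\begin{proof}
Put $\Xi=I-\Ups$ and
\[
\mathcal E=\sum_{j,k}\big(\Ups^{jk}D_jv\,\overline{D_kv}+\Xi^{jk}\p_{\bar k}v\,\overline{\p_{\bar j}v}\big)e^{-t|z|^2}\ge0 .
\]
Call a term \emph{negligible} if it is $O\big(\int g(m+\sqrt{\mathcal Em})\big)$. For a vector field $V=\sum V^j\p_j$, write $D_V=\sum V^jD_j$, and let matrices act on the column $(V^j)$. Then
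\begin{equation}\label{eq:Vm}
Vm=\big(D_Vv\,\bar v+v\,\overline{\bar Vv}\big)e^{-t|z|^2}.
\end{equation}

Let $W^j=\sum_k\p_{\bar k}\Ups^{jk}$. Apply \eqref{eq:ibp} with $g\Ups^{jk}$ in place of $g$ and $w=v$, and sum over $j,k$. The derivatives of $g$ drop out because $\Ups$ annihilates the normal. We obtain
\begin{equation}\label{eq:first}
\sum_k(g\p_{\bar k}v,\p_{\bar k}v)_t=\int g\mathcal E-t\int g(\Tr\Ups)m+\Rre\big(g(D_Wv-\bar Wv),v\big)_t .
\end{equation}
With $Y=(I-2\Ups)W$ we have
\[
D_W-\bar W=(D_Y+\bar Y)+2D_{\Ups W}-2\overline{\Xi W}.
\]
By the Cauchy--Schwarz inequality, the last two operators contribute negligible terms to \eqref{eq:first}. Put $h=gm$. By \eqref{eq:Vm}, the first contributes
\[
\Rre\int g\,Ym=\Rre\int Yh-\Rre\int g'(Y\rho)m .
\]
Differentiating $\sum_j\Ups^{jk}\rho_j=0$ gives $Y\rho=W\rho=-\sum\Ups^{jk}\rho_{j\bar k}$. Negligible terms are bounded by $\int g\mathcal E+C\int m$, so it remains to show that $\Rre\int Yh$ is negligible.

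Since $(I-2\Ups)\p_{\bar k}\Ups=[\p_{\bar k}\Ups,\Ups]+\p_{\bar k}(\Ups\Xi)$, we can write $Y=Y_1+Y_2$ with
\[
Y_1^j=\sum_k[\p_{\bar k}\Ups,\Ups]^{jk},\qquad Y_2^j=\sum_k\p_{\bar k}(\Ups\Xi)^{jk}.
\]
For a smooth hermitian $\Ups$,
\[
\sum_j\p_jY_1^j=\sum_{j,k}[\p_j\p_{\bar k}\Ups,\Ups]^{jk}+\sum_{j,k}[\p_{\bar k}\Ups,\p_j\Ups]^{jk}.
\]
The first sum is purely imaginary, as one sees by conjugating and exchanging $j$ and $k$. The second involves only first derivatives. Since $h$ is real and vanishes on $b\Om$, we get $\Rre\int Y_1h=O(\int h)$. By mollification, this holds for Lipschitz $\Ups$.

For $Y_2$, let $Z_1,\dots,Z_n$ be the Lipschitz vector fields given by the columns of $(\Ups\Xi)^{1/2}$, so that $(\Ups\Xi)^{jk}=\sum_aZ_a^j\bar Z_a^k$. Write $\dv Z=\sum\p_jZ^j$. For smooth $Z$, integration by parts gives
\[
\int\sum_{j,k}\bar Z^k\big(h_j\,\p_{\bar k}Z^j-h_{\bar k}\,\p_jZ^j\big)=\int h\sum_{j,k}\big(\p_{\bar k}\bar Z^k\,\p_jZ^j-\p_j\bar Z^k\,\p_{\bar k}Z^j\big),
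\]
and this also extends to Lipschitz $Z$. Therefore
\[
\int Y_2h=2\Rre\sum_a\int\overline{\dv Z_a}\;Z_ah+O\Big(\int h\Big).
\]
Now $Z_a\rho=0$, so $Z_ah=gZ_am$. Since $\Ups\Xi\le\Ups$ and $\Ups\Xi\le\Xi$, \eqref{eq:Vm} gives $|Z_am|\le2\sqrt{\mathcal Em}$. Thus $\int Y_2h$ is negligible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:basic}]
We may assume that $u$ is one of the approximants in Lemma \ref{lem:dense}. Choose Lipschitz functions $\chi_1,\chi_2$ of $\rho$ with $\chi_1^2+\chi_2^2=1$, $\supp\chi_1\subset U$, and $\chi_2=0$ near $b\Om$. Then $Q_t(\chi_1u)+Q_t(\chi_2u)\le Q_t(u)+C\|u\|_t^2$, so we may treat the two pieces separately. We use the pointwise identity
\[
|\dbar u|^2+|\vartheta_tu|^2=\sum_{J,k}|\p_{\bar k}u_J|^2+\sum_{I,j,k}\big(D_ju_{jI}\overline{D_ku_{kI}}-\p_{\bar k}u_{jI}\overline{\p_{\bar j}u_{kI}}\big).
\]
If $u$ has compact support in $\Om$, then \eqref{eq:ibp} gives
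\[
Q_t(u)=\sum_{J,k}\|\p_{\bar k}u_J\|_t^2+qt\|u\|_t^2=\sum_{J,k}\|D_ku_J\|_t^2-(n-q)t\|u\|_t^2\ge|t|\|u\|_t^2 .
\]

Now let $u$ be supported in $U$, and take $\ep$ so small that $\sum_j\rho_ju_{jI}=0$ on $\{-2\ep<\rho<0\}$. There we also have $\sum_j\rho_j\p_{\bar k}u_{jI}=-\sum_j\rho_{j\bar k}u_{jI}$. By \eqref{eq:ibp} and Lemma \ref{lem:scalar},
\begin{multline*}
\int g\big(|\dbar u|^2+|\vartheta_tu|^2\big)e^{-t|z|^2}\ge t\int g(q-\Tr\Ups)|u|^2e^{-t|z|^2}-C\|u\|_t^2\\
+\frac1\ep\int_{-\ep<\rho<0}\Big(\sum_{I,j,k}\rho_{j\bar k}u_{jI}\overline{u_{kI}}-\sum_{j,k}\Ups^{jk}\rho_{j\bar k}|u|^2\Big)e^{-t|z|^2}.
\end{multline*}
If $q=n$, then $u=0$ in the last integral. If $q<n$, the first sum in it would be at least $(\mu_1+\dots+\mu_q)|u|^2$ if the Hessian were evaluated at $\pi z$, because $u$ is tangential. By \eqref{eq:dist} and Definition \ref{def:zq}(ii), the expression in parentheses is thus at least $-C\ep|u|^2$ almost everywhere. Let $\ep\to0$.
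\end{proof}

\section{Solvability of $\dbar$ in $H^s$ for every $s$}\label{sec:sob}

In this section $\Om$ is any uniformly Lipschitz domain, $k\ge1$ is fixed, and $|t|\ge1$. Unless we say otherwise, constants depend only on $n$, $k$ and $r_0$. We prove the following transfer principle.

\begin{thm}\label{thm:transfer}
There is $\ep_0=\ep_0(n,k,r_0)>0$ with the following property. If $1\le q\le n$ and
\begin{equation}\label{eq:small}
\|u\|_t^2\le\ep_0^2\,Q_t(u)\quad\text{for all $(0,q)$-forms }u\in\Dom(\dbar)\cap\Dom(\dbarst),
\end{equation}
then conclusions \textup{(i)} and \textup{(ii)} of Theorem \ref{thm:main} hold.
\end{thm}

\subsection{Auxiliary spaces and one-sided kernels}
Let $\lambda(z)=|t|(1+|z|^2)^{1/2}$. We first work in the spaces $\cS^j\subset H^j$ with norms
\[
\|f\|_{\cS^j}^2=\sum_{|\gamma|\le j}\|\lambda^{j-|\gamma|}\p^\gamma f\|_t^2 .
\]
Take a lattice $\{p_\alpha\}$ and a partition of unity $\{\chi_\alpha\}$ on $\C^n$ with $\supp\chi_\alpha\subset B(p_\alpha,r_0/4)$. Let $U_\alpha=B(p_\alpha,r_0)$, and let $\tilde\chi_\alpha\in C_c^\infty(U_\alpha)$ equal $1$ on $\supp\chi_\alpha$. We take these functions to be translates of fixed ones. Put $r_\alpha=1/\lambda(p_\alpha)$, and let $\|\cdot\|_{t,\alpha}$ be the weighted norm over $\Om\cap U_\alpha$.

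For a kernel $\theta$, write $\theta_r(w)=r^{-2n}\theta(w/r)$ and
\[
(\theta\star g)(z)=\int\theta(w)g(z+w)\,dV(w),\qquad z\in\Om,
\]
where $g$ is extended by zero and forms are treated coefficientwise.

\begin{lem}\label{lem:square}
Let $\theta\in C_c^\infty(B(0,1))$ and $0<r\le r_\alpha$. Then $\|\theta_r\star g\|_{t,\alpha}\le C_\theta\|g\|_t$. If $\int\theta=0$, then
\[
\sum_{i\ge0}\|\theta_{2^{-i}r}\star g\|_{t,\alpha}^2\le C_\theta\|g\|_t^2,\qquad
\Big\|\sum_{i\ge0}\theta_{2^{-i}r}\star g_i\Big\|_{t,\alpha}^2\le C_\theta\sum_{i\ge0}\|g_i\|_t^2 .
\]
The constant is independent of $t$, $\alpha$ and $r$.
\end{lem}

\begin{proof}
Without the weight this is Plancherel's theorem, since $\sum_i|\hat\theta(2^{-i}\xi)|^2$ is bounded when $\int\theta=0$. Cover $U_\alpha$ by a grid of cubes of side $r_\alpha$. The output on a cube depends only on the input on the concentric triple cube, where $t|z|^2$ varies by a bounded amount. Sum over the cubes.
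\end{proof}

Suppose that $\theta\in C_c^\infty(\Gamma_{p_\alpha}\cap B(0,r_0/4))$ and $r\le1$. On $\Om\cap U_\alpha$, the operator $\theta_r\star{}$ samples only points of $\Om$, so it commutes with derivatives. Moreover, for $j\ge1$ and $g\in W^j_{\rm loc}(\Om)$, Taylor's formula along segments in the cone gives
\begin{equation}\label{eq:taylor}
\theta_r\star g=\sum_{|\gamma|<j}\frac{r^{|\gamma|}}{\gamma!}\Big(\int w^\gamma\theta\Big)\p^\gamma g
+r^j\sum_{|\gamma|=j}\frac j{\gamma!}\int_0^1(1-\tau)^{j-1}(w^\gamma\theta)_{\tau r}\star\p^\gamma g\,d\tau
\end{equation}
on $\Om\cap U_\alpha$. Here $w^\gamma$ is a monomial in the real coordinates.

We use a compactly supported version of Rychkov's decomposition \cite{Ryc99}. Choose a smooth $\Phi$ with compact support in the intersection of $B(0,r_0/16)$ and a cone of half-angle $r_0$, such that $\int\Phi=1$ and the moments of orders $1,\dots,k+1$ vanish. Put
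\begin{gather*}
\phi=\Phi-\Phi_2,\qquad \Psi=3\Phi-2\Phi*\Phi,\\
\psi=3(\Phi+\Phi_2)-2(\Phi*\Phi+\Phi*\Phi_2+\Phi_2*\Phi_2).
\end{gather*}
These kernels are supported in the same cone. The moments of $\phi$ of orders $0,\dots,k+1$ vanish, and $\int\psi=0$. With $\Theta=\Psi*\Phi$ we have $\int\Theta=1$ and $\psi*\phi=\Theta-\Theta_2$.

Whenever a kernel is used on $U_\alpha$, we rotate it into $\Gamma_{p_\alpha}$. Set
\[
\phi^{\alpha0}=\Phi_{r_\alpha},\quad\psi^{\alpha0}=\Psi_{r_\alpha},\qquad
\phi^{\alpha i}=\phi_{2^{-i}r_\alpha},\quad\psi^{\alpha i}=\psi_{2^{-i}r_\alpha}\quad(i\ge1).
\]
Let $\ell^j$ be the space of families $g=(g_{\alpha i})$ of forms on $\Om$ with
$\|g\|_{\ell^j}^2=\sum_{\alpha,i}(2^i/r_\alpha)^{2j}\|g_{\alpha i}\|_t^2<\infty$. Define
\begin{align*}
(\cA f)_{\alpha i}&=\phi^{\alpha i}\star(\chi_\alpha f),& \cB g&=\sum_{\alpha,i}\tilde\chi_\alpha\,(\psi^{\alpha i}\star g_{\alpha i}),\\
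(\cA'f)_{\alpha i}&=\phi^{\alpha i}\star(\dbar\chi_\alpha\wedge f),& \cB'g&=\sum_{\alpha,i}\dbar\tilde\chi_\alpha\wedge(\psi^{\alpha i}\star g_{\alpha i}).
\end{align*}

\begin{lem}\label{lem:retract}
For $0\le j\le k$, the maps $\cA,\cA':\cS^j\to\ell^j$ and $\cB,\cB':\ell^j\to\cS^j$ have norm at most $C$, and $\cB\cA=I$. If $f,\dbar f\in\cS^0$ and $g,\dbar g\in\ell^0$, then
\[
\dbar\cA f=\cA\dbar f+\cA'f,\qquad\dbar\cB g=\cB\dbar g+\cB'g .
\]
\end{lem}

\begin{proof}
On $U_\alpha$, $\lambda$ is comparable to $1/r_\alpha$, and the $U_\alpha$ have bounded overlap. So it suffices to estimate one $\alpha$ at a time. Note that $(\cA f)_{\alpha i}$ is supported in $B(p_\alpha,r_0/2)$.

For $\cA$, Lemma \ref{lem:square} bounds the term $i=0$ by $C\|\lambda^jf\|_{t,\alpha}$. It also handles the terms $i\ge1$ when $j=0$. When $j\ge1$, apply \eqref{eq:taylor} with $\theta=\phi$. The first sum vanishes, and each $w^\gamma\phi$ with $|\gamma|=j$ has integral zero. Lemma \ref{lem:square} with $r=\tau r_\alpha$ and Minkowski's inequality give
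\[
\sum_{i\ge1}(2^i/r_\alpha)^{2j}\|(\cA f)_{\alpha i}\|_t^2\le C\sum_{|\gamma|=j}\|\p^\gamma(\chi_\alpha f)\|_t^2 .
\]

For $\cB$, let $|\gamma|\le j$. We have
\[
r_\alpha^{|\gamma|-j}\p^\gamma\sum_{i\ge1}\psi^{\alpha i}\star g_{\alpha i}
=\pm\sum_{i\ge1}(\p^\gamma\psi)_{2^{-i}r_\alpha}\star\big(2^{i|\gamma|}r_\alpha^{-j}g_{\alpha i}\big).
\]
Since $\int\p^\gamma\psi=0$ and $2^{i|\gamma|}\le2^{ij}$, Lemma \ref{lem:square} gives the required bound. The term $i=0$ is similar, and the Leibniz rule takes care of $\tilde\chi_\alpha$. The proofs for $\cA'$ and $\cB'$ are the same.

On $\Om\cap U_\alpha$ we have $\sum_{i\le N}\psi^{\alpha i}\star(\cA f)_{\alpha i}=\Theta_{2^{-N}r_\alpha}\star(\chi_\alpha f)$, which tends to $\chi_\alpha f$. Hence $\cB\cA=I$. The last two identities hold term by term, and the series converge in $\cS^0$.
\end{proof}

\subsection{The homotopy formula in $\cS^j$}

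\begin{prop}\label{prop:hom}
If $\ep_0$ is small and \eqref{eq:small} holds, there are operators $T_q,T_{q+1}$ of norm at most $C$ on each of $\cS^0,\dots,\cS^k$ such that $f=\dbar T_qf+T_{q+1}\dbar f$ for all $(0,q)$-forms $f\in\Dom(\dbar)$.
\end{prop}

\begin{proof}
By \eqref{eq:small}, the weighted $\dbar$-Neumann operator $N$ exists on $(0,q)$-forms. The operators $K_q=\dbarst N$ and $K_{q+1}=(\dbar N)^*$ have norm at most $\ep_0$, and $\dbar K_q$ is an orthogonal projection. We have $I=\dbar K_q+K_{q+1}\dbar$ on $\Dom(\dbar)$. Acting componentwise, these operators have the same bounds on every $\ell^j$. Put
\[
P_q=\cB K_q\cA,\qquad P_{q+1}=\cB K_{q+1}\cA,\qquad E=\cB K_{q+1}\cA'-\cB'K_q\cA .
\]
By Lemma \ref{lem:retract}, the operators $P_q$, $P_{q+1}$ and $\dbar P_q=\cB(\dbar K_q)\cA+\cB'K_q\cA$ are bounded on $\cS^j$ for $0\le j\le k$. The norm of $E$ is at most $C\ep_0$, and we choose $\ep_0$ so that this is at most $1/2$. For $f\in\Dom(\dbar)$,
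\[
\dbar P_qf=\cB\big(\cA f-K_{q+1}\dbar\cA f\big)+\cB'K_q\cA f=f-P_{q+1}\dbar f-Ef .
\]
Consequently
\[
f=(I-E)^{-1}\dbar P_qf+(I-E)^{-1}P_{q+1}\dbar f .
\]
If $h$ is closed, then $(I-E)h=\dbar P_qh$ is closed. So $E$ and $(I-E)^{-1}$ preserve closed forms, and $h=\dbar P_q(I-E)^{-1}h$. Apply this to $h=(I-E)^{-1}\dbar P_qf$. We may then take
\[
T_q=P_q(I-E)^{-2}\dbar P_q,\qquad T_{q+1}=(I-E)^{-1}P_{q+1}.\qedhere
\]
\end{proof}

\subsection{Passing from $\cS^j$ to $H^j$}
Without a condition on the direction of the normal, the $H^j$ norm need not control multiplication by $z$. The next lemma shows that the difference between $H^j$ and $\cS^j$ does not matter for $\dbar$. Its constants may depend on $t$.

\begin{lem}\label{lem:koszul}
There are linear operators $R$ and $G$ on forms of all degrees, with $R:H^j\to H^j$ and $G:H^j\to\cS^j$ bounded for $0\le j\le k$, such that
\[
f=\dbar Rf+R\dbar f+Gf\qquad\text{for all }f\in\Dom(\dbar).
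\]
\end{lem}

\begin{proof}
Substitute $F=e^{-t|z|^2}f$, and write $\|\cdot\|=\|\cdot\|_{-t}$. The $H^j$ norm of $f$ is equivalent to $\|F\|_{(j)}=\sum_{|\gamma|\le j}\|\p^\gamma F\|$, and its $\cS^j$ norm to $\sum_{|\gamma|\le j}\|\lambda^{j-|\gamma|}\p^\gamma F\|$. The operator $\dbar$ becomes $\dbar_\eta=\dbar+\eta\wedge{}$, where $\eta=t\sum z_l\,d\bar z_l$.

Let $\iota$ be the pointwise adjoint of $\eta\wedge{}$, and put $h=(1+|\eta|^2)^{-1}\iota$. Then
\[
Z=I-\dbar_\eta h-h\dbar_\eta=(1+|\eta|^2)^{-1}-\dbar h-h\dbar
\]
is a first order differential operator that commutes with $\dbar_\eta$. The coefficients of $h$ and $Z$, and all their derivatives, are $O(\lambda^{-1})$. Thus $Z^i$ and $hZ^i$ have order $i$, and their coefficients and the derivatives of these are $O(\lambda^{-i})$. With $\Lambda=h\sum_{i<k}Z^i$ we have
\[
\dbar_\eta\Lambda+\Lambda\dbar_\eta=I-Z^k .
\]

To compensate for the derivatives in $\Lambda$, we smooth at scale $1/\lambda$. Put $MF=\sum_\alpha\Phi_{r_\alpha}\star(\chi_\alpha F)$ and $M'=[\dbar_\eta,M]$. We claim that for $0\le j\le k$,
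\begin{align}
\|\lambda^{\min(0,j-|\gamma|)}\p^\gamma MF\|&\le C_\gamma\|F\|_{(j)}&&\text{for all }\gamma,\label{eq:M1}\\
\|\lambda^{j-|\gamma|}\p^\gamma(F-MF)\|&\le C\|F\|_{(j)}&&\text{for }|\gamma|\le j,\label{eq:M2}\\
\|\lambda^{j-|\gamma|}\p^\gamma M'F\|&\le C_\gamma\|F\|_{(j)}&&\text{for all }\gamma.\label{eq:M3}
\end{align}
We use Lemma \ref{lem:square} with $-t$ in place of $t$. For \eqref{eq:M1}, put up to $j$ derivatives on $\chi_\alpha F$ and the rest on the kernel. For \eqref{eq:M2}, apply \eqref{eq:taylor} of order $j-|\gamma|$ to $\p^\gamma(\chi_\alpha F)$; the case $|\gamma|=j$ follows from \eqref{eq:M1}.

For \eqref{eq:M3}, note that $M'F$ is the sum of $\sum_\alpha\Phi_{r_\alpha}\star(\dbar\chi_\alpha\wedge F)$ and terms from commuting $\eta$ with the kernels. Since $\sum_\alpha\dbar\chi_\alpha=0$, the first part is estimated like \eqref{eq:M2} when $|\gamma|\le j$, and like \eqref{eq:M1} when $|\gamma|>j$. Since $\eta$ is linear in $z$, the other terms have kernels $tr_\alpha(w_l\Phi)_{r_\alpha}$. The moments of $w_l\Phi$ and of its derivatives vanish through order $k$. So we put all derivatives on the kernel and apply \eqref{eq:taylor}. This proves the claim.

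Now let
\[
R=\Lambda M,\qquad G=(I-M)+Z^kM+\Lambda M'.
\]
Then $\dbar_\eta R+R\dbar_\eta=(I-Z^k)M-\Lambda M'=I-G$. To check the bounds, let $|\beta|\le j$ and $i<k$.
\begin{itemize}
\item $\p^\beta hZ^iMF$ is a sum of terms $O(\lambda^{-i})\p^\gamma MF$ with $|\gamma|\le i+j$.
\item $\lambda^{j-|\beta|}\p^\beta Z^kMF$ is a sum of terms $O(\lambda^{j-|\beta|-k})\p^\gamma MF$ with $|\gamma|\le k+|\beta|$.
\item $\lambda^{j-|\beta|}\p^\beta hZ^iM'F$ is a sum of terms $O(\lambda^{j-|\beta|-i})\p^\gamma M'F$ with $|\gamma|\le i+|\beta|$.
\end{itemize}
The first two are controlled by \eqref{eq:M1}, since $j\le k$. The third is controlled by \eqref{eq:M3}, and $I-M$ by \eqref{eq:M2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
Applying Lemma \ref{lem:koszul} to $f$ and to $\dbar f$ shows that $\dbar Gf=G\dbar f$ for $f\in\Dom(\dbar)$. Put $S_p=R+T_pG$ for $p=q,q+1$. By Proposition \ref{prop:hom},
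\[
\dbar S_qf+S_{q+1}\dbar f=f-Gf+(\dbar T_q+T_{q+1}\dbar)Gf=f .
\]
These operators are bounded on $H^0,\dots,H^k$, and by interpolation on $H^s$ for $0\le s\le k$. This proves (i).

It follows that the range of $\dbar$ in $H^s_{0,q}$ is the space of closed forms. If $f=\dbar u$ with $u\in H^s_{0,q}$, then (i) applied to $u$ gives $f=\dbar S_{q+1}f$. So the range in $H^s_{0,q+1}$ is $\{f:\dbar S_{q+1}f=f\}$. Both spaces are closed, which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Under (a), Proposition \ref{prop:basic} gives \eqref{eq:small} for large $|t|$ of the stated sign. In the positive case, Proposition \ref{prop:perc} gives it in all degrees $q'\ge q$. Under (b), H\"ormander's theorem for arbitrary pseudoconvex open sets \cite{Hor65} gives $t\|u\|_t^2\le CQ_t(u)$ for $t>0$ in all positive degrees. So (i) and (ii) follow from Theorem \ref{thm:transfer}.

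For (iii), write $q$ for $q'$, and put $\Om_L=\Om\cap B(0,L)$. Fix $j,L\ge1$, and apply Proposition \ref{prop:hom} with $k=j+1$. We mark the dependence on $t$ by writing $T^t_p$ and $\cS^j_t$; the norms of $T_p^t$ are bounded uniformly for large $t$. Let $\chi\in C_c^\infty(B(0,L+2))$ equal $1$ on $B(0,L+1)$. For $h\in W^j(\Om_{L+2})$ and $g\in\cS^j_t$,
\begin{equation}\label{eq:decay}
\|\dbar\chi\wedge h\|_{\cS_t^j}\le C_h\,t^je^{-t(L+1)^2/2},\qquad\|g\|_{W^j(\Om_L)}\le e^{tL^2/2}\|g\|_{\cS^j_t}.
\end{equation}
Also, $\|g\|_{\cS^j_{t+1}}\le2^j\|g\|_{\cS^j_t}$.

\emph{Step 1: the equation $\dbar u=f$ has a solution in $W^j(\Om_L)$.} For large integers $t$, put $v_t=T^t_{q+1}(\dbar\chi\wedge f)$, so that $\chi f=\dbar T_q^t(\chi f)+v_t$. Then $v_t-v_{t+1}$ is closed, so it equals $\dbar w_t$ with $w_t=T_q^{t+1}(v_t-v_{t+1})$. By \eqref{eq:decay}, both $v_t$ and $w_t$ decay exponentially in $W^j(\Om_L)$ as $t\to\infty$. Hence $u=T_q^{t_0}(\chi f)+\sum_{t\ge t_0}w_t$ is a solution on $\Om_L$.

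\emph{Step 2: every closed $h\in W^j_{0,q-1}(\Om_{L+2})$ is a limit in $W^j(\Om_L)$ of closed forms that belong to $W^{j+1}(\Om_{L'})$ for all $L'$.} The forms $h_\nu=\sum_\alpha\Phi_{1/\nu}\star(\chi_\alpha\chi h)$ are smooth on $\overline\Om$ and have uniformly bounded supports. Moreover, $h_\nu\to\chi h$ and $\dbar h_\nu\to\dbar\chi\wedge h$ in $W^j(\Om)$. The forms $h_\nu-T_q^t\dbar h_\nu$ are closed and belong to $\cS_t^{j+1}$. They converge in $\cS^j_t$ to $\chi h-T_q^t(\dbar\chi\wedge h)$. By \eqref{eq:decay}, this limit tends to $h$ in $W^j(\Om_L)$ as $t\to\infty$.

\emph{Step 3.} Suppose that $u_j\in W^j(\Om_{2j+2})$ solves $\dbar u_j=f$. Step 1 gives a solution $u'\in W^{j+1}(\Om_{2j+4})$. Apply Step 2 to $u_j-u'$ and add the approximant to $u'$. This gives a solution $u_{j+1}\in W^{j+1}(\Om_{2j+4})$ with $\|u_{j+1}-u_j\|_{W^j(\Om_{2j})}\le2^{-j}$. The sequence $u_j$ converges in every $W^i(\Om_L)$. By the Sobolev embedding theorem, its limit is a solution in $C^\infty(\overline\Om)$.
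\end{proof}

\section{Failure of closed range for a less regular $\Ups$}\label{sec:ex}

We now prove Theorem \ref{thm:ex}. The domain will have the form $\{|v|^2<e^{-\varphi(z)}\}$ with $z\in\C^q$ and $v\in\C^d$, where $d=n-q$. Closed range on such a domain implies $\int|V|^2e^{k\varphi}\le C\int|\dbar V|^2e^{k\varphi}$ for compactly supported $V$, uniformly in $k$. We first build weights that violate this inequality.

\subsection{The weights}
Write $z=(z_1,z')$. Put $x=\log|z'|$ if $q=2$, and $x=|z'|^{4-2q}$ if $q>2$. This function is harmonic for $z'\ne0$, so $\Delta_{z'}=|\nabla x|^2\p_x^2$ on functions of $(z_1,x)$. Choose disjoint open intervals $I_2,I_3,\dots$ among the values that $x$ takes on $\frac12<|z'|<\frac34$.

\begin{lem}\label{lem:weights}
For each $j\ge2$ there are smooth real functions $\psi_j(z_1,x)$, $V_j(z_1,x)$ and $b_j(x)\ge0$, all vanishing for $x$ outside a compact subset of $I_j$, such that
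\begin{enumerate}\renewcommand{\labelenumi}{(\alph{enumi})}
\item $\Delta_{z_1}\psi_j+b_j\p_x^2\psi_j\ge0$;
\item $\|b_j\|_{C^{1,1-1/j}}\le2^{-j}$;
\item $V_j\not\equiv0$ is supported in $|z_1|<1$, and with $C$ independent of $j$,
\[
\int_{\C^q}|\dbar V_j|^2e^{\psi_j}\le\frac Cj\int_{\C^q}V_j^2e^{\psi_j}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Mollify the convex functions $|y|-j$ and $\max(|y|-j,-1)$ with a nonnegative kernel supported in $[-\frac12,\frac12]$, and add $y^2/j^2$ to each. The resulting functions $\gamma_0,\gamma_1$ have positive second derivatives and agree for $|y|\ge j-\frac12$. Also $\gamma_1\ge-1$, $\int_{-j}^je^{\gamma_0}\le C$, and $|\gamma_0|\le C$ for $j\le|y|\le j+1$.

Let $\sigma(z_1)\in[0,1]$ be a cutoff equal to $1$ for $|z_1|\le\frac14$ and supported in $|z_1|<\frac12$. Put $\gamma=(1-\sigma)\gamma_0+\sigma\gamma_1$. Then $\p_y^2\gamma>0$, and $\Delta_{z_1}\gamma$ is supported in $\{|z_1|\le\frac12,\ |y|\le j-\frac12\}$. So there is a nonnegative $\tilde b\in C_c^\infty(-j,j)$ with $\Delta_{z_1}\gamma+\tilde b\,\p_y^2\gamma\ge0$.

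Let $\tau(y)\in[0,1]$ be a cutoff equal to $1$ on $[-j,j]$ and supported in $(-j-1,j+1)$. Fix $x_j\in I_j$. For small $\ell>0$, put
\[
y=\frac{x-x_j}\ell,\qquad\psi_j=\tau(y)\Big(\gamma(z_1,y)+2\log\frac1\ell\Big),\qquad b_j=\ell^2\tilde b(y).
\]
Then (a) holds, because for $|y|\ge j$ we have $b_j=0$ and $\psi_j$ is independent of $z_1$. Since $\tilde b$ does not depend on $\ell$, the norm in (b) is $O(\ell^{1/j})$. So (b) holds for small $\ell$.

Let $V_j=V'(z_1)V''(y)$ be a product of cutoffs with gradients bounded independently of $j$. Here $V'=1$ for $|z_1|\le\frac12$ and $V'$ is supported in $|z_1|<1$, while $V''=1$ for $|y|\le j+1$ and $V''$ is supported in $|y|<j+2$. On our shell, volume is comparable to $\ell\,dy$ times area in $z_1$ and a fixed angular measure.

The region $\{|z_1|\le\frac14,\ |y|\le j\}$, where $\gamma=\gamma_1$, gives $\int V_j^2e^{\psi_j}\ge cj/\ell$. Where $\nabla V'\ne0$ we have $\gamma=\gamma_0$, so $\int_{|y|\le j+2}e^{\psi_j}dy\le C\ell^{-2}$. Where $\nabla V''\ne0$ we have $\psi_j=0$ and $|\nabla V_j|\le C/\ell$. Hence $\int|\dbar V_j|^2e^{\psi_j}\le C/\ell$, which proves (c).
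\end{proof}

\subsection{The domain}
Let $\kappa$ be a smooth convex function on $\R$ that vanishes on $(-\infty,1]$ and has $\kappa''>0$ on $(1,\infty)$. Put
\[
\varphi_0=-\log\big(1-\kappa(|z_1|^2)-\kappa(|z'|^2)\big)
\]
where the argument is positive. Then $\{|v|^2<e^{-\varphi_0}\}$ is a smooth bounded convex domain.

For small $\delta>0$, let $\mathcal G=\{|z_1|<1+3\delta,\ \frac14<|z'|<1\}$. On $\mathcal G$, the function $\varphi_0$ depends only on $z_1$ and is small in $C^2$. It vanishes for $|z_1|\le1$, and $\Delta_{z_1}\varphi_0>0$ for $|z_1|>1$. Let $\zeta(z_1)$ be a cutoff equal to $1$ for $|z_1|\le1+\delta$ and supported in $|z_1|<1+2\delta$. Define
\[
\varphi=\varphi_0+\zeta\sum_{j\ge2}\frac{\psi_j}{k_j},\qquad\Om=\{|v|^2<e^{-\varphi(z)}\}.
\]
We choose integers $k_j\ge2j$ so large that $\varphi-\varphi_0$ is a series converging in $C^\infty$ whose sum is small in $C^2$. We also require that $u_j=V_je^{\psi_j}$ satisfy
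\begin{equation}\label{eq:kj}
\int|\p^\gamma u_j|^2e^{-\psi_j}\le k_j^{2|\gamma|}\int V_j^2e^{\psi_j}\qquad\text{for }|\gamma|\le j.
\end{equation}
Since $\varphi-\varphi_0$ has compact support in $\mathcal G$, the domain $\Om$ is bounded and has a smooth connected boundary.

\begin{proof}[Proof of Theorem \ref{thm:ex}(i)]
By Lemma \ref{lem:weights}(b), $b=\sum b_j$ belongs to $C^{1,\beta}$ for all $\beta<1$. Put $a_1=1$ and $a_2=\dots=a_q=b/|\nabla x|^2$. On $\mathcal G$,
\begin{equation}\label{eq:sub}
4\sum_ia_i\varphi_{i\bar i}=\Delta_{z_1}\varphi+b\,\p_x^2\varphi\ge0 .
\end{equation}
For $|z_1|\le1+\delta$ this follows from Lemma \ref{lem:weights}(a). Elsewhere $\Delta_{z_1}\varphi_0$ has a positive lower bound, which dominates the perturbation.

Over $\mathcal G$, use the defining function $\varrho=\log|v|^2+\varphi$. The complex tangent space is the sum of $\mathcal V=\{(0,\xi):\xi\perp v\}$ and the span $\mathcal H$ of the vectors
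\[
h_i=\frac\p{\p z_i}-\varphi_i\sum_lv_l\frac\p{\p v_l},\qquad1\le i\le q.
\]
These two spaces are orthogonal both for the metric and for $\p\dbar\varrho$. On $\mathcal V$, $\p\dbar\varrho$ is $e^\varphi$ times the metric, while $\p\dbar\varrho(h_i,\bar h_l)=\varphi_{i\bar l}$. As $\varphi$ is small in $C^2$, $\mu_1+\dots+\mu_q$ is the trace of the Levi form on $\mathcal H$.

Let $\Pi$ be the orthogonal projection onto $\mathcal H$. Let $\zeta_1\in C_c^\infty(\mathcal G)$ take values in $[0,1]$ and equal $1$ near $\supp(\varphi-\varphi_0)$. For a small $c>0$, put
\[
\Ups=\zeta_1\Big(\Pi-c\sum_ia_i\,h_i\otimes\bar h_i\Big).
\]
This matrix is tangential and belongs to $C^{1,\beta}$ for all $\beta<1$. It satisfies $0\le\Ups\le I$ and $\Tr\Ups\le q-c$. Finally,
\[
\mu_1+\dots+\mu_q-\sum_{j,k}\Ups^{jk}\rho_{j\bar k}=(1-\zeta_1)(\mu_1+\dots+\mu_q)+\frac{c\,\zeta_1}{|\nabla\varrho|}\sum_ia_i\varphi_{i\bar i}\ge0,
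\]
by \eqref{eq:sub} and because $\Om$ is locally convex where $\zeta_1<1$. The statement about eigenvalues follows from Proposition \ref{prop:perc}.
\end{proof}

\subsection{The range is not closed}

\begin{proof}[Proof of Theorem \ref{thm:ex}(ii)]
Suppose that the range is closed for some $s\geq 0$. By the open mapping theorem, every $f$ in the range equals $\dbar g$ with $\|g\|_{W^s}\le C\|f\|_{W^s}$. Take $j\ge s+2$, and drop the index $j$ from $k_j,\psi_j,V_j,u_j$. The constants below are independent of $j$. Note that $k\varphi=\psi$ on $\supp V$. Put
\[
E_0=\int V^2e^\psi,\qquad E_1=\int|\dbar V|^2e^\psi,\qquad m_k=\int_{|v|=1}|v_1|^{2k}d\sigma=c_d\frac{k!}{(k+d-1)!}.
\]

Let $f=u(z)v_1^k\,d\bar z_1\wedge\dots\wedge d\bar z_q$. Solving $\p_{\bar1}\tilde u=u$ by the Cauchy transform shows that $f$ is $\dbar$ of a form smooth on $\C^n$, so $f$ is in the range. For $0\le i\le j$, the integral of $|\p_{v_1}^iv_1^k|^2$ over a fiber of $\Om$ above $\supp V$ is at most $C_ik^{2i-1}m_ke^{-\psi}$. By \eqref{eq:kj} and interpolation between integer orders,
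\begin{equation}\label{eq:f}
\|f\|_{W^s}^2\le Ck^{2s-1}m_kE_0 .
\end{equation}

We test the equation $\dbar g=f$ against a derivative of the Bochner--Martinelli form. Let
\[
\omega=\frac{\bar v_1^{\,k}}{|v|^{2k+2d}}\sum_{l=1}^d(-1)^{l-1}\bar v_l\bigwedge_{i\ne l}d\bar v_i\wedge dv_1\wedge\dots\wedge dv_d .
\]
By Euler's identity, $\dbar\omega=0$ for $v\ne0$. Let $\chi=\chi_0(k\varrho)$, where $\chi_0$ increases from $0$ to $1$ and $\chi_0'\in C_c^\infty(-1,0)$. Then
\[
\theta=V\,\dbar\chi\wedge\omega\wedge dz_1\wedge\dots\wedge dz_q
\]
is a smooth $(n,n-q)$-form with compact support in $\Om$. By Stokes' theorem, the integral of $v_1^k\,\dbar\chi\wedge\omega$ over each fiber equals $\int_{|v|=1}v_1^k\omega$, which is a fixed nonzero multiple of $m_k$. Hence
\begin{equation}\label{eq:pair}
c\,m_kE_0=\Big|\int f\wedge\theta\Big|=\Big|\int g\wedge\dbar\theta\Big| .
\end{equation}

The form $\dbar\theta$ is obtained from $\theta$ by replacing $V$ with $\dbar V\wedge{}$. We have $|\dbar\chi|\le Ck$, and $\dbar\chi$ is supported in a shell of thickness $O(1/k)$ on which $|v|^{-2k}\le Ce^\psi$. Therefore
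\begin{equation}\label{eq:theta}
\|\dbar\theta\|_{L^2}^2\le Ck\,m_kE_1 .
\end{equation}

Under the rotations $v\mapsto e^{i\tau}v$, the coefficients of $\dbar\theta$ contain only the frequencies $-k$ and $-k-1$. So only the components of frequency $k$ and $k+1$ of the coefficients of $g$ contribute to \eqref{eq:pair}. These have $L^2$ norm at most $Ck^{-s}\|g\|_{W^s}$. This follows for integer $s$ by differentiating in $\tau$, and for other $s$ by interpolation. Combining \eqref{eq:f}, \eqref{eq:pair} and \eqref{eq:theta} gives
\[
m_kE_0\le Ck^{-s}\big(k^{2s-1}m_kE_0\big)^{1/2}\big(k\,m_kE_1\big)^{1/2}.
\]
Thus $E_0\le CE_1$, which contradicts Lemma \ref{lem:weights}(c) for large $j$.
\end{proof}

\end{document}
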